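# When does the dynamical quark mass vanish at zero virtuality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that exact quark zero modes in screened gauge fields of unit topological charge generate a mass which is entire in $p^2$ and behaves as $p^{2n}$ at small virtuality, and that every integer $n\ge0$ occurs. The power $p^{2n}$ is reached with an action arbitrarily close to $2n+1$ instanton units. In contrast, $n=0$ for the constrained instanton, and for every screened field whose action lies below a threshold strictly above one unit. Of the three properties $M(0)=0$, analyticity at $p^2=0$, and the standard $\pi^0\to\gamma\gamma$ amplitude, any two can be realized, but not all three.

---

Spontaneous breaking of chiral symmetry gives the quark a momentum-dependent mass, which appears in the Euclidean propagator as $[i\hat p+M(p^2)]^{-1}$.¹ Instanton models [1,2] and Schwinger–Dyson calculations [3] lead to a function that starts from a positive value and falls with $p^2$. Dorokhov and Broniowski [4] proposed instead that $M\propto p^2$ near the origin, with $M$ analytic there. They supported this with a postulated, exponentially damped quark profile for the constrained instanton [5], and with the inversion of a Gaussian nonlocal condensate. Lattice data were later found not to favour the second form [6], and recent work on the instanton vacuum keeps the standard zero mode [7]. This leaves a question of principle: can a true solution of the Dirac equation, in a field of unit charge and finite action, give $M(0)=0$?

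In this paper we answer the question and classify the possible powers. Call a field *screened* if it is smooth, apart from finitely many pure-gauge singularities of the usual singular-gauge type, and decreases with all its derivatives faster than any exponential. The constrained instanton has such a fall-off. Let $S$ be the action and $S_I=8\pi^2/g^2$. For fields of charge one, with the mass defined by the standard zero-mode formula (4), we prove the following.

**(A)** For a screened field, $M$ is an entire function of $p^2$, and
$$
M(p^2)={\rm const}\cdot p^{2n}\,[1+O(p^2)],\qquad {\rm const}>0,\qquad n=0,1,2,\dots \tag{1}
$$

**(B)** Every $n\ge1$ occurs, in an $SU(2)$ field which vanishes outside a ball, has exactly one zero mode, and has an action as close as desired to $(2n+1)S_I$. Outside any given neighbourhood of $p=0$, the shape of $M$ can be made arbitrarily close to the standard instanton one.

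**(C)** One has $n=0$ for the spherical zero mode of every screened hedgehog field. There is also a $\delta>0$, depending only on $N_c$, such that $n=0$ for every screened $SU(N_c)$ field with $S<(1+\delta)S_I$.

**(D)** Without screening, $M(0)=0$ is possible for $S$ arbitrarily close to $S_I$, with $M$ vanishing logarithmically.

**(E)** The soft $\pi^0\to\gamma\gamma$ amplitude of the nonlocal quark model has its standard value for $n=0$ and for the masses in (D). It is zero for every $n\ge1$.

The closest earlier result known to us is Klinkhamer's $x^{-4}$ asymptotics of zero modes in a charge-zero configuration of the Yang–Mills–Higgs theory [8]. An integral formula for the tail of a zero mode was given in three dimensions by Saito and Umeda [9], and zeros forced by topology were studied by Bruckmann [10]. For (B) we borrow from Loss and Yau [11] the idea of choosing the spinor first and solving for the field. The first step towards the threshold in (C) is the Kato–Sobolev argument of Frank and Loss [12].

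We start with the general form of the mass. Let $e_0=1,e_1,e_2,e_3$ be the quaternion units, let a bar denote conjugation, and write $x=x_\mu e_\mu$, $r=|x|$. An $SU(2)$ potential consists of four imaginary quaternions $A_\mu$. A Weyl spinor is a $2\times2$ matrix, with colour acting from the left and spin from the right. The zero-mode equation,
$$
{\cal D}_A\psi\equiv(\partial_\mu\psi+A_\mu\psi)\,\bar e_\mu=0, \tag{2}
$$
has real coefficients, so we take $\psi$ to be quaternion-valued. For $SU(N_c)$ the same equation holds for an $N_c\times2$ matrix. We shall use the identities
$$
e_\mu w\bar e_\mu=4\,{\rm Re}\,w,\qquad \bar e_\mu w\bar e_\mu=-2\bar w,\qquad {\rm Re}(we_\mu)\,\bar e_\mu=w,\qquad {\rm Im}(we_\mu)\,\bar e_\mu=3w . \tag{3}
$$
The mass generated by pseudoparticles of density $N/V$ is [2,4]
$$
M(p^2)=Cp^2\big\langle|\tilde\psi(p)|^2\big\rangle,\qquad 
\int\!\frac{d^4p}{(2\pi)^4}\frac{M^2}{p^2+M^2}=\frac{N}{4N_cV}. \tag{4}
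$$
The brackets denote the average over directions of $p$, which comes from averaging over the orientations of the pseudoparticle. The gap equation serves only to fix $C>0$.

Introduce the source $s={\cal D}_0\psi=-A_\mu\psi\bar e_\mu$. It is integrable at the gauge singularities, where $\psi$ is bounded and $A$ grows as the inverse distance. Since $|\tilde s|^2=p^2|\tilde\psi|^2$,
$$
M(p^2)=C\big\langle|\tilde s(p)|^2\big\rangle=C\!\int\! d^4x\,d^4y\;{\rm Re}\,[s(x)\bar s(y)]\,\frac{2J_1(p|x-y|)}{p|x-y|}. \tag{5}
$$
The kernel is entire in $p^2$ and bounded by $e^{|p||x-y|}$, while $s$ falls faster than any exponential. Thus $M$ is entire. It is non-negative for $p^2>0$ and not identically zero, which proves (A).

The function $G(x)=x/r^4$ obeys ${\cal D}_0G=2\pi^2\delta^4(x)$. Hence $2\pi^2\psi(x)=\int d^4y\,s(y)G(x-y)$, and
$$
M(0)=C\Big|\int d^4x\,s\Big|^2=4\pi^4C\lim_{r\to\infty}r^6|\psi|^2 . \tag{6}
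$$
The mass vanishes at the origin precisely when the $1/r^3$ tail is absent.² A screened field extends smoothly to the sphere $S^4$. By conformal invariance its normalizable zero modes become smooth spinors on the sphere, of modulus $[(1+r^2)/2]^{3/2}|\psi|$. So $M(0)=0$ also means that the zero mode vanishes at the point at infinity.

Consider first the hedgehog fields,
$$
A_\mu=-f(r)\,\frac{{\rm Im}(e_\mu\bar x)}{r^2},\qquad 
\frac{S}{S_I}=\frac32\int_0^\infty\frac{dr}{r}\Big[(rf')^2+4f^2(1-f)^2\Big], \tag{7}
$$
with $f=1+O(r^2)$ at the origin and $f(\infty)=0$. As is well known (see, e.g., [13]), spherical symmetry reduces (2) to an ordinary equation. For $\psi=h(r)G$ we find
$$
{\cal D}_A\psi=\frac{rh'-3fh}{r^4},\qquad\text{so that}\qquad rh'=3fh . \tag{8}
$$
In a screened field the solution is $h=\exp(-3\int_r^\infty f\,dr'/r')$, with $h(\infty)=1$. By (6), $M(0)=4\pi^4C>0$, which is the first part of (C).

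In particular, the exact zero mode of the constrained instanton keeps its power tail. The profile postulated in [4] has $h\sim\exp[-\frac13(r/R)^{3/2}]$, with $R$ the screening length. By (8) it would require $f\simeq-\frac16(r/R)^{3/2}$, a field of infinite action. To obtain (1) with $n\ge1$ we must give up spherical symmetry.

We now carry out the construction for (B). It uses three ingredients. The first is a pair of exact local solutions. With $f_I=\rho^2/(r^2+\rho^2)$, they are
$$
A_\mu=-f_I\frac{{\rm Im}(e_\mu\bar x)}{r^2},\quad \psi=\frac{r^3\,G(x)}{(r^2+\rho^2)^{3/2}};\qquad\quad
A_\mu=-f_I\frac{{\rm Im}(\bar e_\mu x)}{r^2},\quad \psi=\frac{r\,e_1}{(r^2+\rho^2)^{1/2}} . \tag{9}
$$
The first is the instanton with its zero mode. The second is the anti-instanton with a non-normalizable solution of the same equation (2). Indeed, in that field (3) gives ${\cal D}_A(\phi e_1)=(r\phi'-f_I\phi)\,e_1\bar x/r^2$ for any real $\phi(r)$. The two solutions become smooth at the origin after the gauge transformations $\bar x/r$ and $x/r$, respectively. A constant colour rotation and a real factor turn the limit $e_1$ into any non-zero quaternion.

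The second ingredient makes an approximate solution exact. Given $A^{(0)}$ and $\psi$, put $\sigma={\cal D}_{A^{(0)}}\psi$ and
$$
A_\mu=A^{(0)}_\mu-\frac{{\rm Im}(\sigma e_\mu\bar\psi)}{3|\psi|^2}. \tag{10}
$$
By (3), ${\rm Im}(\sigma e_\mu\bar\psi)\psi\bar e_\mu=4\sigma|\psi|^2-\psi\bar\psi\sigma=3|\psi|^2\sigma$. Hence ${\cal D}_A\psi=0$. The correction is smooth provided that $\psi$ is smooth and non-zero on the support of $\sigma$.

The third ingredient is a free solution with the desired tail. For a fixed vector $a\neq0$ let
$$
\psi_*(x)=\sum_{m=0}^n c_m\,G(x-ma),\qquad c_m=(-1)^m\binom nm,\qquad \tilde s_*(p)=2\pi^2\big(1-e^{-ip\cdot a}\big)^n . \tag{11}
$$
It falls as $r^{-3-n}$. We shall resolve each of its $n+1$ poles by an instanton and compensate the excess charge with $n$ anti-instantons.

Choose $n$ further points and a closed ball $\Omega$, disjoint from one another and from the poles, on which $\psi_*\ne0$. Let $\varepsilon$ be small. At each of the $2n+1$ centres $z$ place a solution $(A^z,\psi^z)$ from (9), of size $\rho_z\le\varepsilon^2$. At the pole $z=ma$ take the instanton, with its zero mode multiplied by $c_m$. At the other centres take the anti-instanton, oriented so that $\psi^z\to\psi_*(z)$. Let $\zeta_z$ be a fixed smooth function of $|x-z|/\varepsilon$, equal to 1 for $|x-z|\le\varepsilon$ and to 0 for $|x-z|\ge2\varepsilon$. Set
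$$
A^{(0)}=\sum_z\zeta_zA^z,\qquad \psi=\psi_*+\sum_z\zeta_z(\psi^z-\psi_*)+\eta . \tag{12}
$$
Here $\eta$ is smooth, supported in $\Omega$, and chosen so that all moments of $\psi-\psi_*$ of degree less than $n$ vanish. The sum over $z$ in $\psi$ has $L^1$ norm $O(\varepsilon)$. Expanding $\eta$ in fixed bump functions dual to the monomials, we may therefore take $\eta$ and its derivatives to be $O(\varepsilon)$.

The residual $\sigma$ is supported in $\Omega$ and in the shells $\varepsilon\le|x-z|\le2\varepsilon$. In a shell, $A^{(0)}=O(\rho_z^2/\varepsilon^3)=O(\varepsilon)$. The spinor $\psi$ differs there by a relative amount $O(\varepsilon)$ from a nowhere vanishing free solution, namely $c_mG(x-z)$ or the constant $\psi_*(z)$. Each derivative costs a factor $1/\varepsilon$. Thus $\psi\ne0$ and $\sigma=O(|\psi|)$, and (10) gives $A=O(1)$ and a field strength $F=O(1/\varepsilon)$, in a volume $O(\varepsilon^4)$. In $\Omega$ we again have $\psi\neq0$, and both $A$ and $F$ are $O(\varepsilon)$. Inside the shells the field is an exact instanton or anti-instanton, and everywhere else it vanishes.

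It follows that $S=(2n+1)S_I+O(\varepsilon^2)$. The topological charge is $(n+1)-n+O(\varepsilon^2)$ and is an integer, so it equals one. The moment conditions give $\tilde s=\tilde s_*+O(p^{n+1})$. Averaging $(p\cdot a)^{2n}$ over directions and using (A), we obtain
$$
M(p^2)=4\pi^4C\,\frac{(2n)!}{n!\,(n+1)!}\Big(\frac{a^2p^2}{4}\Big)^{n}\,[1+O(p^2)]. \tag{13}
$$

Now let the size $\rho$ of the instanton at the origin tend to zero, with the other parameters fixed. The source is that of the standard zero mode plus a remainder, which vanishes for $r<\varepsilon$ and converges in $L^1$. By the Riemann–Lebesgue lemma, the transform of the remainder tends to zero uniformly for $p\rho\ge\kappa$, with any $\kappa>0$. As a function of $p\rho$, therefore, $M/C$ approaches the standard curve everywhere except near the origin.

It remains to remove possible extra zero modes. Consider smooth additions $b_\mu$ to the potential, supported in $\Omega$ and satisfying $b_\mu\psi\bar e_\mu=0$. They leave $\psi$, and hence $M$, unchanged. Within an arbitrarily small open $C^1$ ball of such additions, choose one for which the number of zero modes is least.

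Suppose that a second zero mode $\psi'$ survives. The index theorem then supplies a zero mode $\chi$ of the opposite chirality. By minimality and degenerate perturbation theory on $S^4$, the matrix element $\int{\rm Re}(\bar\chi\,b_\mu\psi'\bar e_\mu)$ vanishes for every admissible $b_\mu$. In $\Omega$ write $\psi'=\psi w$ and $\omega={\rm Im}\,w$. For any smooth $v=v_\mu e_\mu$ supported in $\Omega$, take
$$
b_\mu=\psi\Big[\omega v_\mu-\tfrac13{\rm Im}(\omega\bar v e_\mu)\Big]\psi^{-1}. \tag{14}
$$
The identities (3) give $b_\mu\psi\bar e_\mu=0$ and $b_\mu\psi'\bar e_\mu=-\frac43|\omega|^2\psi\bar v$. Since $v$ is arbitrary, $\omega=0$ wherever $\chi\neq0$. By unique continuation [14], $\chi$ vanishes on no open set, so $w$ is real throughout $\Omega$. Equation (2) for $\psi'$ then makes $w$ constant, and unique continuation gives $\psi'=w\psi$ everywhere. This contradiction completes the proof of (B).

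Next we show that some excess action is unavoidable, whatever the shape of the screened field. We work in $SU(N_c)$, with $|\psi|^2={\rm tr}\,\psi^\dagger\psi$. Let ${\cal F}_1=F_{01}-F_{23}$, and cyclically, be the components of the field strength with the duality of the instanton. For charge one,
$$
\int|{\cal F}|^2\equiv\int\sum_l{\rm tr}\,{\cal F}_l^\dagger{\cal F}_l=8\pi^2(S/S_I+1),
$$
and the components of opposite duality give $8\pi^2(S/S_I-1)$.

Squaring (2) yields $D^2\psi={\cal F}_l\psi e_l$, where $D_\mu=\partial_\mu+A_\mu$. We also have
$$
\sum_l|\psi e_l\psi^\dagger|^2=2|\psi|^4-{\rm tr}(\psi^\dagger\psi)^2\le\tfrac32|\psi|^4,\qquad |D\psi|^2\ge\tfrac43\big|\nabla|\psi|\big|^2 .
$$
The second inequality follows by taking the axis $0$ along $\nabla|\psi|$, since (2) implies $|D_0\psi|^2\le3\sum_l|D_l\psi|^2$. Combining these relations,
$$
\tfrac12\Delta|\psi|^2\ge\tfrac43\big|\nabla|\psi|\big|^2-\sqrt{3/2}\,|{\cal F}|\,|\psi|^2 .
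$$
Hence $\varphi=|\psi|^{2/3}$ obeys $-\Delta\varphi\le W\varphi$, with $W=\sqrt{2/3}\,|{\cal F}|$.³ Normalize $\|\varphi\|_4=1$. The sharp Sobolev inequality, with constant $K=8\pi/\sqrt6$, and the Schwarz inequality give
$$
K\le\int|\nabla\varphi|^2\le\int W\varphi^2\le\|W\|_2=K\Big(\frac{1+S/S_I}{2}\Big)^{1/2}. \tag{15}
$$

Assume that there is a sequence of screened fields with $M(0)=0$ and $S\to S_I$. Along it, all the inequalities in (15) become saturated. By Lions's theorem [15], a non-negative normalized sequence saturating the Sobolev inequality has a subsequence which, after translations and dilations, converges in $L^4$ to $\varphi_\infty={\rm const}/(1+r^2)$. Saturation also gives $\|W-K\varphi^2\|_2\to0$. Since the field of opposite duality tends to zero, the action density converges in $L^1$.

Now apply the conformal map $x\to x^{-1}$. It preserves these limits and moves the zero of the mode from infinity to the origin, so that $\psi(0)=0$ for every member of the sequence. In a sufficiently small fixed ball about the origin, $\|F\|_2$ is eventually as small as we wish. Uhlenbeck's theorem [16] states that, if $\|F\|_2$ in a four-ball lies below a constant depending only on the group, there is a gauge in which $\|A\|_4\le{\rm const}\,\|F\|_2$ in that ball. We use this gauge.

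We need a weighted inequality of the Carleman type. For smooth $\xi$ of compact support with $\xi(0)=0$,
$$
\|r^{-3/2}\xi\|_4\le{\rm const}\,\|r^{-3/2}{\cal D}_0\xi\|_2 . \tag{16}
$$
To derive it, put $t=\ln r$, so that $|{\cal D}_0\xi|=r^{-1}|(\partial_t-L)\xi|$. Here $L$ is a self-adjoint elliptic operator on $S^3$. Its eigenvalues are the degrees of the homogeneous free solutions, $0,1,2,\dots$ and $-3,-4,\dots$. With $\xi=r^{1/2}\Xi$, the left-hand side of (16) is the $L^4$ norm of $\Xi$ on the cylinder $\mathbb R\times S^3$. The square of the norm on the right is $\|\partial_t\Xi\|_2^2+\|(L-\frac12)\Xi\|_2^2$. The cross term integrates to zero, because $\xi(0)=0$ implies $\Xi=O(e^{t/2})$. As $\frac12$ is not an eigenvalue of $L$, this expression controls the $H^1$ norm of $\Xi$, and therefore its $L^4$ norm.

Take $\xi=\zeta\psi$, where $\zeta$ is a fixed cut-off supported in the small ball and equal to 1 near the origin. Then ${\cal D}_0\xi=\psi\,\partial_\mu\zeta\,\bar e_\mu-A_\mu\xi\bar e_\mu$. The last term contributes at most ${\rm const}\,\|A\|_4\|r^{-3/2}\xi\|_4$ to (16), and can be absorbed on the left. The first term is supported away from the origin and is bounded in terms of $\|\psi\|_{8/3}=1$. Thus $\int d^4x\,r^{-6}\zeta^4\varphi^6$ stays bounded along the sequence. By Fatou's lemma, $\int d^4x\,r^{-6}\zeta^4\varphi_\infty^6$ is finite. But this integral diverges at $r=0$. No such sequence exists, and (C) is proved.

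The threshold disappears if the field may decrease slowly. In (7) and (8) choose, with $\gamma>0$,
$$
h=\frac{r^3\,\ell(r)^{-\gamma}}{(r^2+\rho^2)^{3/2}},\qquad f=f_I-\frac{2\gamma}{3}\,\frac{r^2}{(e\rho^2+r^2)\,\ell(r)},\qquad \ell(r)=\ln\Big(e+\frac{r^2}{\rho^2}\Big). \tag{17}
$$
The charge is one. The correction to $f_I$ is bounded, and both it and its derivative with respect to $\ln r$ are square integrable in $dr/r$. So $S$ is finite and tends to $S_I$ as $\gamma\to0$. The source is $s=h'/r^3$, and an integration by parts gives
$$
\tilde s(p)=4\pi^2\int_0^\infty\frac{dy}{y}\,J_2(y)\,h(y/p). \tag{18}
$$
As $p\to0$, the product $h(y/p)\,\ell(1/p)^\gamma$ tends to 1 and is bounded by $(1+2|\ln y|)^\gamma$. Dominated convergence and $\int_0^\infty dy\,J_2(y)/y=\frac12$ lead to
$$
M(p^2)\simeq4\pi^4C\,\Big[\ln\frac1{p^2\rho^2}\Big]^{-2\gamma}, \tag{19}
$$
which proves (D). Differentiating (18), and noting that $rh'=3fh$ is bounded, we also see that $p^2M'(p^2)$ is bounded.

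Finally we come to the anomaly, and with it to the second argument of Ref. [4]. The soft $\pi^0\to\gamma\gamma$ amplitude is known to be the integral of a total derivative [17,18]. The published evaluation takes $M^2/p^2\to\infty$ at the origin. In the case $M=O(p^2)$ the propagator has a massless pole, so the expansion in the photon momenta has to be justified again.

Let $q_1,q_2$ be the photon momenta, and put $k_1=k+q_1$, $k_2=k$, $k_3=k-q_2$. Define $M_i=M(k_i^2)$ and $\Delta_{ij}=(M_i-M_j)/(k_i^2-k_j^2)$. As in [18], the photon vertex is $i\gamma_\mu+(k_i+k_j)_\mu\Delta_{ij}$ and the pion vertex is $i\gamma_5\sqrt{M_1M_3}/F_\pi$. Contact diagrams contain too few Dirac matrices to contribute. Write $[a,b,c,d]={\rm tr}\,\gamma_5\hat a\hat b\hat c\hat d$, where an index $\mu$ stands for $\gamma_\mu$. The triangle is then proportional to
$$
\int d^4k\;\frac{\sqrt{M_1M_3}\;T_{\mu\nu}}{\prod_{i=1}^3(k_i^2+M_i^2)}, \tag{20}
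$$
with
$$
\begin{aligned}
T_{\mu\nu}={}&M_2[\mu,\nu,q_1,q_2]+(M_2-M_3)[\mu,\nu,k,q_1]+(M_2-M_1)[\mu,\nu,k,q_2]\\
&-(k_1+k_2)_\mu\Delta_{12}[k,\nu,q_1,q_2]-(k_2+k_3)_\nu\Delta_{23}[\mu,k,q_1,q_2].
\end{aligned}
$$

We scale two independent Euclidean vectors $q_1,q_2$ to zero, and let $q=|q_1|+|q_2|$. For all the masses considered here, $M$ is bounded and $dM/dp$ is bounded at large $p$. The integrand is therefore $O(q^2|k|^{-5})$ at large $k$. At small $k$ there are three cases.

1. If $M$ is analytic and $M(0)>0$, the integrand is uniformly $O(q^2)$.
2. If $M$ is analytic and $M(0)=0$, the numerator of (20) is $O(q^2(|k|+q)^4)$. The ball $|k|\le2q$ contributes $O(q^4)$. Outside it the integrand is $O(q^2/k^2)$, which is integrable.
3. For (19), the boundedness of $M$ and $p^2M'$ gives $T_{\mu\nu}=O(q^2)$, and the inverse denominators grow only as powers of logarithms. The ball again contributes $o(q^2)$, and outside it there is an integrable bound.

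In each case the term of order $q^2$ may thus be computed under the integral sign. With $u=k^2$, the angular average of $T_{\mu\nu}$ at this order is $(M-2uM')[\mu,\nu,q_1,q_2]$. We normalize to a constant mass, which yields the standard amplitude ${\cal A}_0=1/(4\pi^2F_\pi)$ for $N_c=3$. The result is
$$
\frac{\cal A}{{\cal A}_0}=2\int_0^\infty du\,\frac{uM(M-2uM')}{(u+M^2)^3}=1-\lim_{u\to0}\frac{u^2}{[u+M^2(u)]^2}. \tag{21}
$$
This equals 1 in the first and third cases, and 0 in the second, which proves (E).

The second case includes the one-branch mass obtained in [4] by inverting the Gaussian condensate $Q(p^2)=2M/(p^2+M^2)$. For that mass the pion does not reproduce the anomalous amplitude, so the assertion in [4] that anomalies are preserved does not extend to $\pi^0\to\gamma\gamma$. Indeed, ${\cal A}={\cal A}_0$ requires $M>p$ at small $p$, whereas $M<p$ at large $p$. Somewhere in between $M=p$, and the bound $pQ(p^2)\le1$ is saturated. Within the Gaussian family, the two-photon decay therefore selects the critical, branch-switching solution of [4].

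To summarize, a dynamical mass vanishing as $p^2$, or as any higher integer power of $p^2$, does arise from exact zero modes at unit charge. The infimum of the action of screened fields giving $p^{2n}$, $n\geq1$, lies between $(1+\delta)S_I$ and $(2n+1)S_I$. We have determined neither $\delta$ nor the infimum itself. Vanishing at the origin, analyticity there, and the standard two-photon amplitude cannot all hold, but each pair is realized:

- The exact mode of the constrained instanton gives analyticity and the standard amplitude.
- The fields (10)–(12) give analyticity and $M(0)=0$.
- The fields (17) give $M(0)=0$ and the standard amplitude.

These statements concern the zero-mode formula (4) and the one-quark-loop model. They do not decide which configurations dominate the QCD vacuum.

---

¹ We work in the chiral limit and, as in [4], set the wave-function renormalization to one.

² By (6), the distinction between $n=0$ and $n\ge1$ is unaffected by gauge transformations that keep the field screened. The precise value $n\ge2$ refers to the gauge used in (10)–(12). For these fields $\psi$ is integrable, so $M=O(p^2)$ in every gauge.

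³ To handle zeros of $\psi$, use $\varphi_\tau=(|\psi|^2+\tau^3)^{1/3}$, which satisfies the same differential inequality. Multiplying by $\varphi_\tau-\tau$, integrating, and letting $\tau\to0$ gives the middle inequality in (15).
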